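\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{ddef}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Bi-Lipschitz equivalent foliations]{Bi-Lipschitz equivalent holomorphic foliations and their Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

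\begin{abstract}
We prove that two germs of holomorphic foliations in the complex plane which are equivalent by a bi-Lipschitz homeomorphism have isomorphic reductions of singularities. Nothing is assumed about the foliations, and the isomorphism respects dicritical components, saddle-nodes, their orientations and their weak indices. We deduce that the two foliations have the same Newton polygons in suitable coordinates, and that one is Newton non-degenerate if and only if the other is. For bi-Lipschitz equivalences, this removes the generalized curve hypothesis from the invariance theorem of Fern\'andez-P\'erez, Garc\'ia Barroso and Mol.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much of the infinitesimal structure of a germ of \emph{singular holomorphic foliation} at $(\C^2,0)$ can be recovered from the metric arrangement of its leaves. The objects to be recovered are the \emph{reduction of singularities} and the \emph{Newton polygon}. Terminology on the first is fixed in Section~\ref{sec-points}, and on the second in Section~\ref{sec-newton}.

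By Zariski's theorem, topologically equivalent plane curves are equisingular. Camacho, Lins Neto and Sad \cite{CLS} extended this to \emph{generalized curves}, the foliations whose reduction has no saddle-nodes. Their method rests on the fact that such a foliation is governed by its separatrices, which all converge. With saddle-nodes, separatrices may diverge, and they no longer determine the reduction. In that case even the topological invariance of the multiplicity is an open question of Mattei; see \cite{CRS} for recent partial answers.

The same obstacle appears for \emph{Newton non-degeneracy}, a condition going back to Kouchnirenko \cite{Kou}, which Molina-Samper \cite{MS} related to combinatorial blow-ups of foliations. Fern\'andez-P\'erez, Garc\'ia Barroso and Mol \cite{FGM} showed that it amounts to the equality of the Milnor and Newton numbers, described the separatrices of the foliations that satisfy it, and proved that it is topologically invariant among generalized curves. They also observed that a Newton non-degenerate foliation may have saddle-nodes. Their invariance theorem leaves these foliations out.

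Saddle-nodes have been handled under regularity assumptions on the equivalence. Rosas \cite{Ros} proved that bi-Lipschitz equivalences preserve the multiplicity and, for a large class of foliations, the projective holonomy. Mol and Rosas \cite{MR} proved that $C^\infty$ equivalences preserve the equisingularity type of the formal separatrices. They obtained the invariance of the reduction for foliations of \emph{second type}, that is, without tangent saddle-nodes. To our knowledge, these are the closest earlier results.

Our main result, Theorem~\ref{th-A} in Section~\ref{sec-equi}, says that \emph{any two bi-Lipschitz equivalent foliations have the same multiplicities, Milnor numbers and dicritical blow-ups at all infinitely near points}. In particular, their reductions are isomorphic, with all the saddle-node data. Compared with the equisingularity theorem of \cite{MR}, the regularity drops from $C^\infty$ to bi-Lipschitz and the second type hypothesis disappears. Rosas's theorem on the multiplicity is the case of the first point. In Section~\ref{sec-newton} we deduce Theorem~\ref{th-B}: the Newton polygons, the difference between the Milnor and Newton numbers, and Newton non-degeneracy are bi-Lipschitz invariants of arbitrary foliations, and topological invariants of generalized curves. This contains the invariance theorem of \cite{FGM}. Example~\ref{ex} shows that the separatrices, the Milnor number and the multiplicity together would not suffice. We do not settle the case of a merely continuous equivalence in the presence of saddle-nodes.

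The proof replaces separatrices by lengths of paths in leaves. In Section~\ref{sec-discs} we rescale the foliation in the horn attached to each exceptional component, in the spirit of the Newton--Puiseux method for differential equations \cite{Cano}. The limit is a rational vector field in one variable. In Section~\ref{sec-matching} we show that the equivalence matches the horns where the leaves bend, which we call \emph{canyons}. The length that a leaf needs to leave a horn then reveals the zeros of the limit vector field, and these lead to the remaining horns.

Several ideas are borrowed. Canyons are modelled on the gradient canyons of functions, whose behaviour under bi-Lipschitz right equivalence was studied by P\u{a}unescu and Tib\u{a}r \cite{PT} and in \cite{MPT}. In that setting the size of the gradient is preserved from the outset, which is not so for foliations. Limits of rescaled bi-Lipschitz maps are used as in Sampaio \cite{Sam}, and contact orders are recovered from distances as in Neumann and Pichon \cite{NP}. The use of a separatrix to control a cone, and the comparison of lengths in leaves after one blow-up, appear in \cite{Ros}.

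\section{Infinitely near points and equisingularity}
\label{sec-points}

Let $\F$ be defined by $\omega=A\,\dd x+B\,\dd y$, where $A,B\in\C\{x,y\}$ are coprime and vanish at $0$. Primes indicate the objects attached to a second such foliation $\F'$. An \emph{equivalence} is a germ of homeomorphism of $(\C^2,0)$ taking the leaves of $\F$ to those of $\F'$. It takes convergent separatrices to convergent separatrices \cite[Prop.~2]{CLS}, and these always exist \cite{CS}.

We refer to \cite{CCD} for simple singularities and their reduction. The Milnor number of a saddle-node is its \emph{weak index}, and that of any other simple singularity is $1$. A saddle-node is \emph{tangent} if its weak separatrix lies in the exceptional divisor, and \emph{well-oriented} otherwise.

Let $q$ be the origin or a point infinitely near to it. Write $m_q$ and $\mu_q$ for the multiplicity and the Milnor number of the strict transform of $\F$ at $q$, and $D_q$ for the component created by blowing up $q$. Put $\epsilon_q=\epsilon(D_q)=1$ if $D_q$ is dicritical (not invariant), and $0$ otherwise. A point is \emph{proximate} to $p$ if it lies on $D_p$ or on one of its strict transforms. With $\ord_D\omega$ the vanishing order of the pull-back of $\omega$ along $D$, the usual blow-up formulas \cite{CCD} read
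\begin{align}
\ord_{D_q}\omega&=m_q+\epsilon_q+\sum_{p:\ q\text{ proximate to }p}\ord_{D_p}\omega,\label{eq-ord}\\
\mu_q&=(m_q+\epsilon_q)^2-(m_q+\epsilon_q)-1+\sum_{p\in D_q}\mu_p.\label{eq-mu}
\end{align}

\begin{ddef}
$\F$ and $\F'$ are \emph{strongly equisingular} if there is a bijection $\Psi$ of the tree of infinitely near points, preserving order and proximity, such that $m_q=m'_{\Psi(q)}$, $\mu_q=\mu'_{\Psi(q)}$ and $\epsilon_q=\epsilon'_{\Psi(q)}$ for every $q$.
\end{ddef}

\begin{prop}\label{prop-reduction}
Such a bijection identifies the minimal reductions of $\F$ and $\F'$, with their dicritical components, non-degenerate singularities, tangent and well-oriented saddle-nodes, and weak indices.
\end{prop}

\begin{proof}
A singular point is simple if and only if, at this point and at every singular point infinitely near to it, the multiplicity is one and the blow-up is non-dicritical with exactly two singular points. Indeed, this condition forces distinct eigenvalues at each step, and a ratio in $\Q_{>0}$ eventually produces equal eigenvalues. At a regular point $q$, the leaf is tangent to a component $D$ exactly when the singular point of $D_q$ lies on $D$. Hence $\Psi$ preserves the centers of the minimal reduction. A simple point $q$ is a saddle-node when $\mu_q>1$, and its weak direction is then the point $p\in D_q$ with $\mu_p>1$.
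\end{proof}

\begin{prop}\label{prop-gc}
If $\F$ is a generalized curve and $\F'$ is topologically equivalent to it, then they are strongly equisingular.
\end{prop}

\begin{proof}
By \cite{CLS}, $\F'$ is a generalized curve and the reductions are isomorphic, with their dicritical components and singular points. Let $Z=\sum(\ord_D\omega)D$ on the reduction. By \cite[Ch.~2]{Bru}, $-Z\cdot D$ equals $2$ if $D$ is dicritical, and equals $D^2$ plus the number of singular points on $D$ otherwise. The intersection form is negative definite, so this determines $Z$. Formulas \eqref{eq-ord} and \eqref{eq-mu} then give $m_q$ and $\mu_q$ at the centers.

Through each point of the reduced model pass one or two smooth transverse invariant branches. The singular points above it are the crossings of the total transforms of these branches, and they have $m=\mu=1$. No dicritical blow-up occurs there. So the bijection extends to all infinitely near points.
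\end{proof}

\section{The foliation along Puiseux discs}
\label{sec-discs}

\subsection{Discs and directions}
Let $E$ be the divisor of the first blow-up and $m=m_0$. Fix $r\in E$, and take linear coordinates in which $r$ is the origin of the chart $(x,z)$, where $y=xz$. Put $\xi=\log x$ and $t=|x|$. Then
\[
\omega=x^{m+1}(P\,\dd\xi+Q\,\dd z),\qquad P=(A+zB)/x^m,\quad Q=B/x^m,
\]
with $P$ and $Q$ coprime. The leaves satisfy $\dd z/\dd\xi=g$, where $g=-P/Q$.

Let $\Pu$ be the set of formal Puiseux series in $x$ of positive order. We read $x^\alpha$ as $e^{\alpha\xi}$, write a dot for $\dd/\dd\xi$, and let $\sigma$ act by $\xi\mapsto\xi+2\pi i$. For $\alpha\in\Q_{>0}$ and a convergent $s\in\Pu$, the \emph{disc} of \emph{level} $\alpha$ and center $s$, and its \emph{coordinate}, are
\[
\DD=\{\varphi\in\Pu:\ \ord(\varphi-s)\ge\alpha\},\qquad w=(z-s)/x^\alpha .
\]
Changing the center changes $w$ by a constant plus $o(1)$. Here and below, $o(1)$ is uniform as $t\to0$. The disc is partitioned into the \emph{directions}
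\[
(\DD,c)=\{\varphi:\ \ord(\varphi-s-cx^\alpha)>\alpha\},\qquad c\in\C .
\]
We also admit a \emph{root} disc, with $\alpha=0$, $s=0$ and $w=z$. Its directions are the points of $E$ in the chart, and its direction $0$ is identified with $\Pu$. We set $u=x^{1/N}$, where $N$ is a common denominator of $\alpha$ and of the exponents of $s$.

We use two standard facts about plane curves; see \cite{Cas} and \cite[Ch.~4 and 6]{FJ}.
\begin{enumerate}[label=(D\arabic*)]
\item The exceptional components $D$ over $r$ correspond to the $\sigma$-orbits of discs of positive level, and $E$ corresponds to the root. If $n_D=\ord_Dx$, suitable determinations of $(x^{1/n_D},w)$ are local coordinates at a generic point of $D$. The curve $D$ is the quotient of the $w$-sphere by the stabilizer of $\DD$ in $\langle\sigma\rangle$, which acts by rotations for a suitable center.
\item A bijection of $\Pu$ that commutes with $\sigma$ and preserves orders of differences preserves the equisingularity type of the union of $E$ with any finite set of branches. It therefore induces a bijection of the points infinitely near $r$ that preserves order, proximity (also to the origin) and $n_D$, and is compatible with (D1).
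\end{enumerate}

\subsection{The rescaled equation}
In the coordinate of a disc, the leaves satisfy
\[
\dd w/\dd\xi=G,\qquad G=x^{-\alpha}(g-\dot s)-\alpha w,
\]
and $G$ is meromorphic in $(u,w)$. Let $\kappa$ be the least number in $[0,\alpha]$ such that $x^\kappa G$ has no pole along $u=0$. If there is none, let $\kappa=\alpha$. Put
\[
H=x^\kappa G,\qquad R=H|_{u=0}\in\C(w)\cup\{\infty\}.
\]
Thus $R\not\equiv0$ if $\kappa>0$, and $R\not\equiv\infty$ if $\kappa<\alpha$. The component $D$ of $\DD$ is dicritical if and only if $R\equiv0$.

Let $\beta$ be the order in $x$ of the pair $(P,Q)$ along $u=0$. Let $\tau$ be that of
\[
P\,\dd\xi+Q\,\dd z=x^{\alpha-\kappa}Q\,(x^\kappa\dd w-H\,\dd\xi)
\]
in the basis $\dd\xi,\dd w$. If $R\not\equiv\infty$, then $Q$ has order $\beta$. Otherwise $\kappa=\alpha$ and $QH$ has order $\beta$. In both cases
\begin{equation}\label{eq-tau}
\tau=\alpha+\beta-\kappa,\qquad \ord_D\omega=n_D(m+1+\tau)-1+\epsilon(D).
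\end{equation}

If $\kappa=0$ and $R\not\equiv0,\infty$, the \emph{excess} at $c$ is
\[
e(\DD,c)=\max\{0,\ \ord_c(R\,\partial_w)-1\}.
\]
We allow $c=\infty$ when $\alpha>0$. In all other cases the excess is zero.

A direction $(\DD,c)$ is \emph{polar} if $g$ is indeterminate at $(u,w)=(0,c)$. A disc has finitely many polar directions. The polar points of $E$ are the common zeros of the degree $m$ parts of $A$ and $B$, so they do not depend on the chart.

\begin{lem}\label{lem-local}
Let $(\DD,c)$ be non-polar. Near $(0,c)$, $H$ is a holomorphic map to $\PP^1$, with finite values if $\kappa<\alpha$. Up to a unit, $x^{-\tau}(P\,\dd\xi+Q\,\dd z)$ equals
\[
\dd\xi-(x^\kappa/H)\,\dd w\quad\text{if }R(c)\ne0,\qquad
x^\kappa\dd w-H\,\dd\xi\quad\text{if }R(c)=0 .
\]
All discs contained in this direction have the same $\beta$ as $\DD$.
\end{lem}

\begin{proof}
Since $g$ is determinate, $x^{-\beta}(P,Q)$ does not vanish at $(0,c)$. This gives the last assertion. If $\kappa=\alpha$, then $H-g$ is holomorphic. If $\kappa<\alpha$, then $g$ vanishes on $u=0$, so it is a holomorphic function near $(0,c)$, and so is $H$. Finally, $x^{-\beta}Q$ is a unit if $g(0,c)\neq\infty$. Otherwise $\kappa=\alpha$ and $x^{-\beta}QH$ is a unit.
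\end{proof}

\subsection{Canyons}
A disc of positive level is a \emph{canyon} if $g|_{u=0}$ is not constant. Equivalently, $\kappa=\alpha>0$ and $R$ is not constant; in that case $R=g|_{u=0}$. Canyons correspond to the components on which $g$ is non-constant in a resolution of its indeterminacy at $r$. Hence they are finite in number, and a direction is polar if and only if it contains a canyon.

For generic $k\in\C$, the roots in $\Pu$ of $P+kQ$ lie one in each direction $(\KK,c)$ such that $\KK$ is a canyon and $R_\KK(c)=k$. Factoring $P+kQ$ over its roots gives
\begin{equation}\label{eq-beta}
\beta(\DD)=\sum_{\KK\text{ canyon}}\deg R_\KK\cdot\operatorname{level}(\DD\vee\KK),
\end{equation}
where $\DD\vee\KK$ is the smallest disc containing both.

From now on, lengths and distances refer to the metric $|\dd p|/|p|$ of $\C^2\setminus\{0\}$. Where $z$ is bounded, it is comparable to the flat metric $|\dd\xi|+|\dd z|$. In a small cone $|z|<\eta$ around a polar point $r$, put
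\[
\rho=\min\,(|z-s|+t^\alpha),
\]
the minimum being taken over the canyons that are minimal for inclusion, each with a chosen center $s$. Outside these cones put $\rho=1$. For points at distance at most $1$,
\begin{equation}\label{eq-rho}
\rho(p)\lesssim\rho(\hat p)+\operatorname{dist}(p,\hat p).
\end{equation}

\begin{lem}\label{lem-montel}
Let $p_n$ tend to $r\in E$ and let $\delta_n=o(\rho(p_n))$. Then the spherical oscillation of $g$ on the ball $B(p_n,\delta_n)$ tends to zero.
\end{lem}

\begin{proof}
This is clear if $r$ is not polar. Otherwise fix four fibers of $g$. Near $r$ they consist of graphs of finitely many Puiseux series. Let $\varphi_1,\varphi_2$ belong to different fibers. The smallest disc containing both contains a canyon. If it did not, $g$ would be continuous and constant along $u=0$, and would take the same value on the two graphs. So $\rho\lesssim|\varphi_1-\varphi_2|$ on the graph of $\varphi_1$.

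By \eqref{eq-rho}, a ball centered at $p_n$ of radius $o(\rho(p_n))$ eventually meets at most one of the four fibers. Apply Montel's theorem on balls of radii $\hat\delta_n$, with $\delta_n\ll\hat\delta_n\ll\rho(p_n)$.
\end{proof}

\subsection{Active and inactive directions}
A direction $(\DD,c)$ is \emph{active} if it is polar, or if $\kappa>0$ and $c$ is a multiple zero of $R$.

\begin{lem}\label{lem-multiple}
Let $(\DD,c)$ be active and non-polar, and let $a\ge2$ be the order of $R$ at $c$. There are $\phi\in\C\{u\}$ with $\phi(0)=c$ and a rational $\gamma\in(0,\kappa/(a-1)]$ with the following properties. Put $v=w-\phi$, and let $\DD_\delta=\{\ord v\ge\delta\}$, a disc of level $\alpha+\delta$.
\begin{enumerate}[label=(\alph*)]
\item For small $v$, the leaves satisfy $|\dot v|\lesssim t^{-\kappa}\max(|v|,t^\gamma)^a$. If also $|v|/t^\gamma$ is large, then $|\dot v|\asymp t^{-\kappa}|v|^a$.
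\item For $0<\delta\le\gamma$, we have $\kappa(\DD_\delta)=\kappa-(a-1)\delta$, and $R_{\DD_\delta}$ is a polynomial of degree $a$. It has a single zero if $\delta<\gamma$. It has at least two distinct zeros if $\delta=\gamma<\kappa/(a-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ solve $\partial_w^{a-1}H(u,\phi)=0$. Then $x^\kappa\dot v=K(u,v)$, where
\[
K=H(u,\phi+v)-x^\kappa\dot\phi .
\]
The series $K$ has no term in $v^{a-1}$, and $K(0,v)$ has order $a$. So $K$ is a unit times $\prod_{i=1}^a(v-v_i)$, with $v_i$ Puiseux series of positive order. Let $\gamma$ be the minimum of $\kappa/(a-1)$ and the orders of the $v_i$. This gives (a).

Substituting $v=x^\delta w_1$ gives
\[
\dot w_1=x^{(a-1)\delta-\kappa}(K_\delta(w_1)+o(1))-\delta w_1 ,
\]
where $K_\delta$ has degree $a$ and no term of degree $a-1$. It is a monomial if $\delta<\gamma$. If $\delta=\gamma<\kappa/(a-1)$, it is not a monomial, so it has two distinct zeros.
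\end{proof}

Let $U=(\DD,c)$ be inactive. If $R(c)=0$, put $\lambda=(\dd R/\dd w)(c)$. There are three types:
\begin{enumerate}[label=(\Roman*)]
\item $R(c)\ne0$;
\item $R(c)=0$, and either $\kappa>0$ (so that $\lambda\ne0$) or $\lambda\notin\Q_{>0}$;
\item $R(c)=0$, $\kappa=0$ and $\lambda\in\Q_{>0}$.
\end{enumerate}
Inactive directions $U$ of $\F$ and $U'$ of $\F'$ are \emph{alike} if they have the same $\alpha,\beta,\kappa$, the same stabilizer in $\langle\sigma\rangle$ and the same type. In type (III) we also require that $\lambda=\lambda'$, and that both or neither contain a convergent solution of the respective equation.

A bijection $U\to U'$ is \emph{admissible} if it commutes with the stabilizer and preserves orders of differences, and if corresponding discs inside $U$ and $U'$ have the same $\beta$, $\kappa$, dicritical character and excesses.

\begin{lem}\label{lem-alike}
Between alike directions there is an admissible bijection.
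\end{lem}

\begin{proof}
By Lemma~\ref{lem-local}, $\beta$ is constant inside $U$. In each type we find $s_U\in U$ fixed by the stabilizer and use the translation $s_U+\varphi\mapsto s_{U'}+\varphi$. We write $\alpha+\delta$ for the level of a disc inside $U$.

\emph{Type} (I). Take for $s_U$ the common initial part of the elements of $U$. On a disc inside $U$, the first form in Lemma~\ref{lem-local} becomes $(1+o(1))\dd\xi+o(1)\dd w_1$. So $\tau$ is unchanged, and \eqref{eq-tau} gives that disc the exponent $\kappa+\delta>0$. It is non-dicritical and has no excess.

\emph{Type} (II). The equation $x^\kappa\dot w=H$ has a unique Puiseux solution $\hat w$ with $\hat w(0)=c$. Indeed, the coefficient of $x^j$ is found by dividing by $\lambda$ if $\kappa>0$, and by $\lambda-j$ if $\kappa=0$. Take $s_U=s+x^\alpha\hat w$. For $v=w-\hat w$, the equation is
\[
x^\kappa\dot v=v\,(\lambda+\text{terms vanishing at }u=v=0).
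\]
So the discs containing $s_U$ keep the exponent $\kappa$, and their function $R$ is $\lambda w_1$ or $(\lambda-\delta)w_1$. They are non-dicritical, have no excess, and their other directions are of type (I).

\emph{Type} (III). The same recursion gives a unique finite sum $\hat w$, with exponents less than $\lambda$, solving the equation up to an error of order at least $\lambda$. Take $s_U=s+x^\alpha\hat w$. For $\delta<\lambda$, the discs containing $s_U$ are as in type (II). For $\delta=\lambda$, we get $\kappa=0$ and $R$ equal to a constant $b$.

If $b\ne0$, all directions of this last disc are of type (I), its only excess is $1$ at infinity, and $U$ contains no solution. If $b=0$, the disc is dicritical, and all its directions are of type (II) and contain convergent solutions. Thus $b$ and $b'$ vanish together. When they vanish, we replace the translation on these directions by the bijections of type (II). We do so on one direction in each orbit and extend by the stabilizer.
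\end{proof}

\section{Discs matched by a bi-Lipschitz equivalence}
\label{sec-matching}

\subsection{Matching}
Let $h$ be a bi-Lipschitz equivalence from $\F$ to $\F'$. Since $|h(p)|\asymp|p|$, both $h$ and $h^{-1}$ change lengths by bounded factors. They send \emph{leaf paths}, meaning Lipschitz paths contained in leaves, to leaf paths. Primed coordinates are evaluated at $h(p)$.

Points $r\in E$ and $r'\in E'$ are \emph{matched} if $p_n\to r$ is equivalent to $h(p_n)\to r'$. In that case $h$ and $h^{-1}$ send small punctured cones around one point into small punctured cones around the other. They induce inverse isomorphisms of the fundamental groups, which are infinite cyclic. So $h$ lifts to the coordinates $(\xi,z)$ and $(\xi',z')$, with $t'\asymp t$, and the lift conjugates $\sigma$ to $\sigma^{\pm1}$.

When studying the pair $r,r'$, we may replace $\F'$ by its complex conjugate, which changes none of the invariants of Section~\ref{sec-discs} that we compare. We therefore assume that the lift commutes with $\sigma$.

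Two discs of the same level are \emph{matched} if, along sequences with $t\to0$, $w$ is bounded exactly when $w'$ is. Two directions of discs of the same level are \emph{matched} if $w\to c$ exactly when $w'\to c'$. For root discs no lift is needed. A disc or a direction has at most one match. Matching respects inclusions and commutes with $\sigma$.

Two points with the same $\xi$ are at distance comparable to $t^\alpha|\Delta w|$. Hence their images satisfy $|\Delta w'|\le C|\Delta w|$. Comparing a point with the graph $w=0$ or $w=c$ gives the following facts, and the symmetric ones for $h^{-1}$.
\begin{enumerate}[label=(M\arabic*)]
\item For matched discs of positive level, $|z'-s'|\le C(|z-s|+t^\alpha)$, that is, $|w'|\le C(1+|w|)$. So the discs of each smaller positive level containing them are matched, and so are the directions containing them.
\item For matched directions, $|w'-c'|\le C|w-c|+o(1)$ for $w$ near $c$.
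\item If, on the graph $w=c$, the function $w'$ accumulates only on a finite set as $t\to0$, then by connectedness it has a limit $c'$. In that case $w\to c$ implies $w'\to c'$.
\end{enumerate}

\subsection{Matching the canyons}

\begin{prop}\label{prop-canyon}
We have $\rho'\circ h\asymp\rho$. The polar points of $E$ and $E'$ are matched bijectively, and so are the minimal canyons over two matched polar points.
\end{prop}

\begin{proof}
Suppose that $\rho'(h(p_n))/\rho(p_n)\to\infty$. By \eqref{eq-rho}, we may move $p_n$ a distance $O(\rho(p_n))$ and assume that it lies on the graph $z=s$ of a fixed minimal canyon, with $\rho'(h(p_n))\gg t_n^\alpha$. Rescale the flat coordinates around $p_n$ and $h(p_n)$ by the factor $x_n^{-\alpha}$.

A minimal canyon has no polar direction. So the rescaled line fields of $\F$ converge, locally uniformly on $\C^2$, to the nonsingular foliation $\dd w/\dd\zeta=R(w)$. By Lemma~\ref{lem-montel}, along a subsequence, those of $\F'$ converge to a foliation by parallel lines. By the Arzel\`a--Ascoli theorem, a subsequence of the rescaled maps converges to a bi-Lipschitz homeomorphism of $\C^2$.

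A compact leaf path of either limit is a limit of uniformly Lipschitz leaf paths. Conversely, any such limit is tangent to the limit line field. Hence the limit map sends leaves onto leaves. It follows that distinct leaves of $\dd w/\dd\zeta=R(w)$ are at positive distance from each other.

This is false, because $R$ is not constant. If $R(c)=0$ for some $c\in\C$, lifting a path that ends at $c$ shows that other leaves approach the leaf $w=c$. Otherwise $1/R$ is the derivative of a polynomial $\Pi$ of degree at least two, and the leaves $\zeta=\Pi(w)$ and $\zeta=\Pi(w)+1$ are at distance zero. Thus $\rho'\circ h\lesssim\rho$, and symmetry gives the first assertion.

Now $\rho(p_n)\to0$ exactly when $p_n$ accumulates on $E$ only at polar points. So the connectedness argument (M3), applied to $h$ and $h^{-1}$, matches the polar points.

Finally, let $\Gamma$ be the graph of the center of a minimal canyon of level $\alpha$. Distinct minimal canyons are disjoint, so $\rho\asymp t^\alpha$ at distance $O(t^\alpha)$ from $\Gamma$. Each point of $h(\Gamma)$ with small $t$ is then within $O(t^\alpha)$ of the graph of a minimal canyon of $\F'$ of level $\alpha'\ge\alpha$. If $\alpha'>\alpha$, that graph has points with $\rho'\ll t^\alpha$ whose preimages are within $O(t^\alpha)$ of $\Gamma$, a contradiction. So $\alpha'=\alpha$.

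The $O(t^\alpha)$-neighborhoods of these graphs are disjoint for small $t$. By connectedness, $h(\Gamma)$ stays in one of them. Thus $w'$ is bounded whenever $w$ is, and the same argument for $h^{-1}$ concludes the proof.
\end{proof}

\subsection{Lengths of leaf paths}
Fix a disc and a compact set of non-polar directions. Over this set, for small $t$, the length element of a leaf is comparable to
\begin{equation}\label{eq-length}
|\dd\xi|+t^\alpha|\dd w|=t^\kappa\big(|H|^{-1}+t^{\alpha-\kappa}\big)|\dd w| .
\end{equation}
For $\alpha>0$ the constants do not depend on the compact set, and for $\alpha=0$ they depend only on a bound for $|w|$. By Lemma~\ref{lem-local}, the factor in parentheses converges uniformly, with values in $(0,\infty]$, to
\[
\theta(w)=\begin{cases}|R(w)|^{-1}&\text{if }\kappa<\alpha,\\ |R(w)|^{-1}+1&\text{if }\kappa=\alpha.\end{cases}
\]
Along a path of length $O(t^\kappa)$, the number $t^\kappa$ changes by a factor $1+o(1)$. A compact $w$-path that avoids the polar directions and the zeros of $R$ lifts to the leaves for small $t$. The lift has length comparable to $t^\kappa\int\theta\,|\dd w|$.

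\begin{lem}\label{lem-escape}
Let $\DD,\DD'$ be matched discs, possibly roots, whose polar directions are matched bijectively. Then $\kappa=\kappa'$, and $R\equiv0$ if and only if $R'\equiv0$. If $R\not\equiv0$, the non-polar zeros of $R$ and $R'$ in $\C$ are matched bijectively.
\end{lem}

\begin{proof}
Call a sequence $p_n$ \emph{free} if $t_n\to0$ and $w(p_n)$ tends to a non-polar $c$. Up to subsequences, $h$ and $h^{-1}$ preserve free sequences. For $k\ge0$, say that $p_n$ \emph{escapes with exponent $k$} if, for every $L$, it can be joined to $\{|w|\ge L\}$ by leaf paths of length $O(t_n^k)$. Since the discs are matched, $h$ and $h^{-1}$ preserve this property.

A free sequence never escapes with an exponent $k>\kappa$, because $\theta$ is bounded below near $c$. If $R(c)\ne0$, it escapes with exponent $\kappa$: lift a path from $c$ to $|w|=L$ that avoids the polar directions and the zeros of $R$. If $R(c)=0$, it does not escape with exponent $\kappa$. Indeed, $t^\kappa|\dot w|\le C|w-c|+o(1)$, and Gronwall's inequality keeps $w$ at $c+o(1)$ along paths of length $O(t^\kappa)$.

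If $\kappa>\kappa'$, then $R\not\equiv0$, so some free sequence escapes with exponent $\kappa$. Its image cannot do so. By symmetry, $\kappa=\kappa'$. It follows that free sequences tending to zeros of $R$ correspond to free sequences tending to zeros of $R'$. This gives the second assertion, and (M3) gives the third.
\end{proof}

In the next lemma, a function that does not vanish at a point, or has a pole there, is said to vanish to order $0$.

\begin{lem}\label{lem-order}
Let $\DD,\DD'$ have the same level, with $\kappa=\kappa'$ and $R,R'\not\equiv0$.
\begin{enumerate}[label=(\alph*)]
\item At matched directions, polar or not, $R$ and $R'$ vanish to the same order.
\item Suppose that the discs are matched and $\alpha>0$. Then $e(\DD,\infty)=e(\DD',\infty)$. If $\kappa=\alpha$, the functions $R$ and $R'$ vanish to the same order at $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $a$ be the order of vanishing at $c$, and fix a small $\eta_0$. As $t\to0$, the least length of a leaf path crossing the annulus $\eta\le|w-c|\le\eta_0$, divided by $t^\kappa$, is comparable to the radial integral of $\theta$. The constants do not depend on $\eta$. As $\eta\to0$, this integral is bounded if $a=0$, grows like $\log(1/\eta)$ if $a=1$, and grows like $\eta^{1-a}$ if $a\ge2$.

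By (M2), the image of a crossing contains a crossing of $2C\eta\le|w'-c'|\le\eta_0/2C$. Hence $a'\le a$, and symmetry gives equality.

(b) Argue in the same way with the annuli $L_0\le|w|\le L$, using (M1) and letting $L\to\infty$. If $\kappa=0$ and $e=e(\DD,\infty)$, the integral grows like $L^e$ when $e>0$, and is $O(\log L)$ when $e=0$. If $\kappa=\alpha$ and $R$ vanishes to order $j$ at $\infty$, it grows like $L^{j+1}$. If $\kappa>0$, both excesses are zero by definition.
\end{proof}

\begin{lem}\label{lem-resonance}
Let $U,U'$ be matched non-polar directions with $\kappa=\kappa'=0$, which are simple zeros of $R$ and $R'$. If $\lambda$ is real, then $\lambda'=\lambda$. Moreover, $U$ contains a convergent solution if and only if $U'$ does.
\end{lem}

\begin{proof}
Fix $Z\in\C$. Take a leaf path of $\F'$ that starts at $|w'-c'|=\eta$ and along which $\xi'$ describes a segment with increment $Z$. Let $t\to0$ and then $\eta\to0$. The increment of $\log|w'-c'|$ tends to $\re(\lambda'Z)$.

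The preimage of the path has bounded length. So the increment of $\log|w-c|$ along it differs from $\lambda\re\Delta\xi$ by a quantity tending to zero. By (M2) and $t\asymp t'$, we obtain
\[
\re(\lambda'Z)=\lambda\re Z+O(1),
\]
with a bound independent of $Z$. Hence $\lambda'=\lambda$.

A convergent solution in $U$ defines a separatrix, whose image is a convergent separatrix of $\F'$. The image of its graph is connected, so it lies in the graph of one Puiseux series of that separatrix. This series belongs to $U'$, since $w'\to c'$ along it. The converse is symmetric.
\end{proof}

\subsection{Matching beyond the canyons}

\begin{lem}\label{lem-next}
Let $(\DD,c)$ and $(\DD',c')$ be matched, active and non-polar, with $\kappa=\kappa'$ and $a=a'$. In the notation of Lemma~\ref{lem-multiple}, $\gamma=\gamma'$, and $\DD_\delta$ is matched with $\DD'_\delta$ for $0<\delta\le\gamma$.
\end{lem}

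\begin{proof}
Fix a small $\eta$. For points $p$ with $t\to0$ and $v\to0$, let $T(p)$ be the least length of a leaf path from $p$ to $|v|=\eta$. Put $V=\max(|v|,t^\gamma)$, so that $t^\kappa V^{1-a}\le1$. By Lemma~\ref{lem-multiple}(a), reaching $|v|=2V$ takes length at least a constant times $t^\kappa V^{1-a}$. When $|v|/t^\gamma\to\infty$, we can lift a radial path in $v$. Thus
\[
T\gtrsim t^\kappa V^{1-a},\qquad\text{and}\qquad T\lesssim t^\kappa|v|^{1-a}\ \text{ if }\ |v|/t^\gamma\to\infty .
\]
The same estimates hold for $\F'$, with $\gamma'$. By (M2), $h$ and $h^{-1}$ preserve $T$ up to a bounded factor and a change of $\eta$.

Assume that $\gamma\le\gamma'$. If one of $v,v'$ is $O(t^\gamma)$, the corresponding length is at least a constant times $t^{\kappa-(a-1)\gamma}$. If the other were much larger than $t^\gamma$ along a subsequence, its length would be $o(t^{\kappa-(a-1)\gamma})$. This is impossible, so $\DD_\gamma$ is matched with $\DD'_\gamma$.

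Neither disc has polar directions. If $\gamma<\gamma'$, then $\gamma<\kappa/(a-1)$. By Lemma~\ref{lem-multiple}(b), $R_{\DD_\gamma}$ then has at least two zeros, while $R_{\DD'_\gamma}$ has one. This contradicts Lemma~\ref{lem-escape}. So $\gamma=\gamma'$, and (M1) matches the intermediate discs.
\end{proof}

\section{Equisingularity of bi-Lipschitz equivalent foliations}
\label{sec-equi}

We now assemble the matchings, beginning with the first divisor.

\begin{prop}\label{prop-root}
$E$ is dicritical if and only if $E'$ is. There is a bijection $E\to E'$ that pairs the polar points by matching and, if $E$ is invariant, pairs the singular points by matching. It preserves the excess, and corresponding non-polar points define alike directions.
\end{prop}

\begin{proof}
Let $S$ be a convergent separatrix of $\F$. A sequence tends to the tangent direction of $S$ exactly when its distance to $S$ tends to zero. So the tangent directions of $S$ and $h(S)$ are matched. Choose linear coordinates that place them at $z=\infty$ and $z'=\infty$. The root discs are then matched.

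Proposition~\ref{prop-canyon} and Lemma~\ref{lem-escape} give the first assertion. They also match the polar points and, if $E$ is invariant, the non-polar singular points, which are zeros of $R$. In the latter case the two points at infinity are both singular. Pair the remaining points arbitrarily. They are of type (I) if $E$ is invariant, and of type (II) otherwise. At matched points, apply Lemmas~\ref{lem-order}(a) and~\ref{lem-resonance} in charts centered at those points.
\end{proof}

\begin{prop}\label{prop-tree}
For corresponding points $r\in E$ and $r'\in E'$, there is an admissible bijection $\Pu\to\Pu'$.
\end{prop}

\begin{proof}
For non-polar points, use Lemma~\ref{lem-alike}. Assume that $r$ is polar. Let $\T$ be the set of discs of positive level such that every direction containing them is active. It is closed under enlarging discs.

The set $\T$ includes all discs that contain a canyon. Its other elements are obtained by entering an active non-polar direction, following the discs $\DD_\delta$ of Lemma~\ref{lem-multiple} down to $\DD_\gamma$, and repeating. This process stops: at $\DD_\gamma$, either $\kappa=0$ and there is no active direction, or all zeros have order less than $a$. Hence $\Pu$ is partitioned into the inactive directions of the discs of $\T$.

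By Proposition~\ref{prop-canyon} and (M1), the discs containing a canyon are matched bijectively, and so are their polar directions. Lemmas~\ref{lem-escape} and~\ref{lem-order} apply to them. So their active non-polar directions are matched, with equal $\kappa$ and $a$. Using Lemma~\ref{lem-next} and induction on $a$, we find that matching is a bijection $\T\to\T'$.

By Lemmas~\ref{lem-escape} and~\ref{lem-order} again, this bijection preserves $\kappa$, the dicritical character and the excesses. When $R\not\equiv0$, it also preserves the zeros of $R$ in $\C$ with their orders. When $\kappa=\alpha$, it preserves the number of zeros of $R$ in $\PP^1$. So canyons correspond to canyons of the same degree, and \eqref{eq-beta} shows that $\beta$ is preserved.

On each $\DD\in\T$ we have matched a finite set of directions: the polar ones and, if $R\not\equiv0$, the zeros of $R$. The stabilizers of $\DD$ and $\DD'$ agree and act by the same rotation. So this finite matching extends to an equivariant bijection of all directions. Choose it on one disc in each $\sigma$-orbit, and extend by $\sigma$.

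Corresponding inactive directions are alike. For the zeros, this follows from the equality of orders and Lemma~\ref{lem-resonance}. The other ones are of type (I) if $R\not\equiv0$, and of type (II) if $R\equiv0$. Choose the bijections of Lemma~\ref{lem-alike} equivariantly, and glue them.

Two series in different pieces of the partition lie in different directions of a disc of $\T$, whose level is the order of their difference. Their images lie in different directions of the matched disc. So the glued map preserves orders of differences. Every disc belongs to $\T$ or lies inside one piece, so the map is admissible.
\end{proof}

\begin{main}\label{th-A}
Two bi-Lipschitz equivalent germs of holomorphic foliations at $(\C^2,0)$ are strongly equisingular. In particular, their minimal reductions are isomorphic, by an isomorphism that preserves dicritical components, tangent and well-oriented saddle-nodes, and weak indices. Moreover, the ideals $(A,B)$ and $(A',B')$ have the same order along corresponding exceptional components.
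\end{main}

\begin{proof}
By (D2), the two preceding propositions give a bijection $\Psi$ of infinitely near points that preserves order, proximity, $n_D$ and $\epsilon$. It preserves $\beta$, $\kappa$, the excesses and, by \eqref{eq-tau}, also $\tau$.

\smallskip
\emph{The multiplicity at the origin.} At $r\in E$, let $a_r$ and $b_r$ be the orders of $P(0,z)$ and $Q(0,z)$, possibly infinite. For small $\delta>0$, the disc $\{\ord z\ge\delta\}$ has
\[
\tau=\delta\min(a_r,b_r+1).
\]
So this minimum is preserved. If $E$ is invariant, $a_r$ is the sum of this minimum and the excess at $r$, and $\sum_ra_r=m+1$. If $E$ is dicritical, the minimum is $b_r+1$, and $\sum_rb_r=m-1$. In both cases $m=m'$.

\smallskip
\emph{The other multiplicities.} By \eqref{eq-tau}, $\Psi$ preserves $\ord_D\omega$. By \eqref{eq-ord}, it preserves every $m_q$. It also preserves the order of $(A,B)$ along $D$, which is $n_D(m+\beta)$.

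\smallskip
\emph{The Milnor numbers.} Take an arbitrarily large finite set of centers that reduces $\F$ and whose image reduces $\F'$. By \eqref{eq-mu}, it suffices to compare $\mu_q$ at the singular points $q$ of the resulting models. Let $\vv$ be a vector field defining the foliation at $q$. The components through $q$ are invariant, so $\vv(\xi)=\vv(x)/x$ is holomorphic at $q$.

Let $D$ be a component through $q$. Let $c$ be a point over $q$ in the $w$-sphere of its disc $\DD$, with ramification index $n$. We claim that
\[
e(\DD,c)=\begin{cases}n(\mu_q-1)&\text{if $q$ is a saddle-node with weak separatrix $D$,}\\0&\text{otherwise.}\end{cases}
\]
Indeed, $G=\vv(w)/\vv(\xi)$. If $\vv(\xi)|_D\equiv0$, then $G$ has a pole along $D$ and the excess is zero. Otherwise $\kappa=0$, and $R\,\partial_w$ is the lift of $\vv|_D/\vv(\xi)|_D$. Lifting a vector field multiplies its order minus one by $n$.

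In the first case of the claim, $\vv(\xi)(q)$ is $n_D$ times the nonzero eigenvalue, and $\vv|_D$ vanishes to order $\mu_q$. In the second case, $\vv|_D$ has a simple zero, so the quotient has order at most one. This proves the claim. Since $\Psi$ preserves $e$ and $n$, it preserves tangent saddle-nodes and their Milnor numbers.

Suppose that $q$ is not a tangent saddle-node. If it is a corner, then $\mu_q=1$. Otherwise there are formal coordinates $(X,Y)$ at $q$, with $D=\{X=0\}$, in which
\[
\vv=X^{\mu_q}U_1\,\partial_X+YU_2\,\partial_Y
\]
for units $U_1,U_2$. Blow up $j\ge\mu_q$ times along $Y=0$. These centers are the successive singular points that are not corners, so $\Psi$ respects them.

On the last component $D_j$, with coordinate $Y_j=Y/X^j$, the function $\vv(\xi)$ vanishes to order $\mu_q-1$. The function $\vv(Y_j)$ does not vanish identically on $D_j$, because $q$ is simple. Hence $G$ has a pole of order $\mu_q-1$ along $D_j$. We have $n_{D_j}=n_D$, and the level of $D_j$ tends to infinity. So, for large $j$,
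\[
\kappa(D_j)=(\mu_q-1)/n_D .
\]
Thus $\mu_q$ is preserved in this case too. Proposition~\ref{prop-reduction} completes the proof.
\end{proof}

\section{Newton polygons and Newton non-degeneracy}
\label{sec-newton}

We follow the conventions of \cite{FGM}. In given coordinates, the \emph{support} of $\omega$ is the union of the supports of $xA$ and $yB$. Its \emph{Newton polygon} is formed by the compact edges of the convex hull of the support plus $\mathbb{R}_{\ge0}^2$. The coordinates are \emph{convenient} if the polygon meets both axes, say at $(i_0,0)$ and $(0,j_0)$. If $\mathcal A$ is the area below it, the \emph{Newton number} is
\[
\nu_0=2\mathcal A-i_0-j_0+1 .
\]
The form is \emph{Newton non-degenerate} if, on each edge, the principal parts of $xA$ and $yB$ have no common zero in $(\C^*)^2$. The foliation is Newton non-degenerate if this holds in some convenient coordinates.

We use Kouchnirenko's theorem for foliations \cite[\S3]{FGM}: in convenient coordinates, $\nu_0\le\mu_0$, with equality if and only if $\omega$ is Newton non-degenerate in those coordinates.

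\begin{main}\label{th-B}
Let $h$ be a topological equivalence between $\F$ and $\F'$. Suppose that $h$ is bi-Lipschitz or that $\F$ is a generalized curve. Then, for every system of convenient coordinates for $\F$, there is one for $\F'$ with the same Newton polygon and the same value of $\mu_0-\nu_0$. In particular, $\F$ is Newton non-degenerate if and only if $\F'$ is.
\end{main}

\begin{proof}
By Theorem~\ref{th-A} or Proposition~\ref{prop-gc}, the foliations are strongly equisingular. Let $(x,y)$ be convenient for $\F$. Since $\Psi$ preserves proximity, it sends the infinitely near points of the two axes to those of two smooth transverse formal branches. Take these branches as the axes of formal coordinates $(x',y')$.

For coprime positive integers $k,l$, let $D_{k,l}$ be the toric component on which $x$ and $y$ have orders $k$ and $l$. It arises by repeatedly blowing up crossings of the total transform of the axes. So $\Psi$ sends it to the toric component $D'_{k,l}$. Writing $\omega=xA\,\dd x/x+yB\,\dd y/y$, we get
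\[
\min\{ki+lj:\ (i,j)\text{ in the support of }\omega\}=\ord_{D_{k,l}}\omega+1-\epsilon(D_{k,l}).
\]
By \eqref{eq-ord}, $\Psi$ preserves the right-hand side. Hence the two Newton polygons coincide. Since they meet both axes, truncating $(x',y')$ at a high order gives analytic coordinates with the same polygon. Thus $\nu_0=\nu_0'$. Also $\mu_0=\mu_0'$, and Kouchnirenko's theorem gives the last assertion.
\end{proof}

Theorem~\ref{th-B} cannot be obtained from the separatrices and the classical numerical invariants, as the following pair shows.

\begin{example}\label{ex}
Consider the forms
\[
\omega=x^{n+1}\Big(\dd\big(f/x^n\big)-\frac{\dd x}{x}\Big)=x\,\dd f-(nf+x^n)\,\dd x .
\]
Let $\F_1$ be given by $f=y^4-x^3y^2$ and $n=8$, and $\F_2$ by $f=(y^2-x^3)^2$ and $n=7$. On a branch other than $x=0$, the form $\dd x/x$ has a nonzero residue and $\dd(f/x^n)$ has none. So $x=0$ is the only formal separatrix of either foliation.

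Both foliations have multiplicity $4$ and index $4$ along this separatrix. In particular, neither is a generalized curve. Intersecting $A$ with the branches of $B=xf_y$ gives
\[
\mu_0(\F_1)=4+8+12=24,\qquad \mu_0(\F_2)=4+6+14=24 .
\]

For $\F_1$, put $x=X+y^N$ with $N$ large. The polygon has vertices $(0,N+4)$, $(1,4)$, $(4,2)$ and $(9,0)$. On the first and last edges, one of the two principal parts is a nonzero monomial. On the middle edge they are $Xy^2(5X^3-8y^2)$ and $Xy^2(4y^2-2X^3)$. So $\F_1$ is Newton non-degenerate.

The foliation $\F_2$ is Newton degenerate in all convenient coordinates. If neither axis is tangent to $y=0$, the initial form $y^3(4x\,\dd y-7y\,\dd x)$ gives a degenerate edge of slope $-1$. If one axis is tangent to $y=0$, give the coordinate that defines it weight $3$, and the other weight $2$. Up to scaling the variables, the weighted initial form is $x\,\dd f-7f\,\dd x$. It is divisible by $y^2-x^3$, which again gives a degenerate edge.

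By Theorem~\ref{th-B}, $\F_1$ and $\F_2$ are not bi-Lipschitz equivalent.
\end{example}

\end{document}
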